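\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\Zb}{\overline{\mathbb Z}_+}
\newcommand{\OL}{\mathcal O_\Lambda}
\newcommand{\CC}{\mathcal C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\bc}{\mathbf c}
\newcommand{\by}{\mathbf y}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Simple $C^*$-algebras arising from subshifts]
{The joint range of K-theory, KMS-states and entropy for simple $C^*$-algebras arising from subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

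\begin{abstract}
We determine which algebras, bundles of KMS-states for the gauge action, and topological entropies occur together for subshifts $\Lambda$ whose $C^*$-algebra $\OL$ is simple and purely infinite. The algebra is a unital UCT Kirchberg algebra with free $K_1$-group, and the inverse temperatures form an interval $[a,\htop(\Lambda)]$ with $a>0$. We prove that there is no other restriction. Every such algebra and every compact simplex bundle over an interval $[a,h]$, $0<a\le h$, are realized simultaneously by a mixing coded system of entropy $h$, over any alphabet with more than $e^h$ symbols.
\end{abstract}

\maketitle

\section{Introduction}

A subshift over a finite alphabet $\Sigma$ is a nonempty closed set $\Lambda\subset\Sigma^{\Z}$ which the shift $\sigma$ maps onto itself. Matsumoto attached to $\Lambda$ a canonical $\lambda$-graph system and a $C^*$-algebra $\OL$, generalizing the Cuntz--Krieger algebras \cite{Ma9}. The algebra is generated by partial isometries $S_\alpha$, $\alpha\in\Sigma$, and carries the gauge action $S_\alpha\mapsto e^{it}S_\alpha$, $t\in\mathbb R$.

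On a simple Cuntz--Krieger algebra the gauge action has exactly one KMS-state, and its inverse temperature is the topological entropy \cite{EFW}. This was extended to certain other subshifts in \cite{MWY}. In \cite{Ma}, Matsumoto studied a sequence of nonsofic coded systems $Z_N$ and proved three statements about them. The algebra $\mathcal O_{Z_N}$ is simple and purely infinite. Its invariant $(K_0,[1],K_1)$ is $(\Z/N\Z\oplus\Z,0,0)$. The gauge action has exactly one KMS-state, at the inverse temperature $\htop(Z_N)$. K-groups of related one-counter shifts were computed in \cite{KM}. For general systems, the inverse temperatures are bounded by growth rates of numbers of preimages \cite{PWY}, \cite{Th1}.

In this paper we find all the forms that a theorem like that of \cite{Ma} can take. The KMS-states are described by the following notion from \cite{BEK}, \cite{EST}. A \emph{compact simplex bundle} $(\Delta,\pi)$ is a compact metrizable space $\Delta$ with a continuous map $\pi:\Delta\to\mathbb R$, such that the nonempty fibres $\Delta_\beta=\pi^{-1}(\beta)$ are Choquet simplices and the continuous fibrewise affine functions separate points. An isomorphism is a fibrewise affine homeomorphism over $\mathbb R$. The pairs $(\beta,\varphi)$, where $\varphi$ is a KMS-state for the gauge action at inverse temperature $\beta$, form such a bundle. We call it the \emph{KMS bundle} of $\OL$. A Kirchberg algebra is a separable, nuclear, simple and purely infinite $C^*$-algebra.

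\begin{thm}[Proposition \ref{necessary}, Theorems \ref{simple}, \ref{Kthm}, \ref{KMSthm} and Proposition \ref{flow}]\label{main}
Let $A$ be a unital $C^*$-algebra, $(\Delta,\pi)$ a compact simplex bundle and $h$ a real number. There is a subshift $\Lambda$ such that
\begin{enumerate}
\item $\OL$ is simple and purely infinite,
\item $\OL$ is isomorphic to $A$,
\item the KMS bundle of $\OL$ is isomorphic to $(\Delta,\pi)$, and $\htop(\Lambda)=h$,
\end{enumerate}
if and only if $A$ is a UCT Kirchberg algebra with free abelian $K_1(A)$ and
\[
\pi(\Delta)=[a,h]\quad\text{for some }a\text{ with }0<a\le h .
\]
In this case, for every integer $N>e^h$, there are continuum many pairwise non flow equivalent mixing coded systems over $N$ symbols that satisfy {\rm(i)--(iii)}.
\end{thm}

The size of the alphabet is optimal, since every subshift over $N$ symbols other than the full shift has entropy less than $\log N$.

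When $\Delta$ is one point, we obtain the three conclusions of \cite{Ma} with an arbitrary countable $K_0$-group, an arbitrary class of the unit, an arbitrary countable free $K_1$-group and an arbitrary positive entropy. Other choices show how far uniqueness of the KMS-state can fail. For instance, there is a mixing binary subshift with $\OL\cong\mathcal O_2$ whose KMS-states exist only at the entropy and form any prescribed metrizable Choquet simplex. There is another with exactly one KMS-state at each point of a nondegenerate interval. Unlike the $Z_N$, our subshifts cannot in general have context free languages, as there are only countably many of those.

The closest realization theorem is due to Elliott, Sato and Thomsen \cite{EST}, following \cite{BEK}. They show that a unital UCT Kirchberg algebra with torsion free $K_1$-group carries periodic flows with any prescribed proper simplex bundle avoiding $0$. Their flows are produced by classification theory. Here the flow has to be the canonical gauge action of a subshift, which leaves no freedom to choose a potential and forces the base to be an interval.

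We use several earlier ideas. Producing KMS-states from the ends of an infinite graph, to which return paths are then added, goes back to Thomsen \cite{Th2}. Counters with a reset were used to obtain simplicity in \cite{KM}. The matrix in Lemma \ref{gadget} is of the kind used by Szyma\'nski \cite{Sz} and Katsura \cite{Ka}. The fibre over $h$ rests on a zero entropy version \cite{CD} of Downarowicz's theorem \cite{Do}.

Section 2 proves the necessity of the conditions and reduces the construction of $\Lambda$ to that of an automaton. Sections 3 and 4 realize the bundle by the eigenmeasures of an auxiliary language. We define $\Lambda$ in Section 5, and compute its K-groups and KMS-states in Sections 6 and 7. Section 8 treats flow equivalence.

\section{Subshifts, automata and the associated $C^*$-algebras}

A \emph{measure} is a finite positive Borel measure, and $\|m\|$ is its mass. Sets of measures carry the weak$^*$ topology. We put $\Zp=\{0,1,\dots\}$, and $\Zb=\Zp\cup\{\infty\}$ is its one-point compactification.

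An \emph{automaton} over a finite alphabet $\Sigma$ is a compact, metrizable, totally disconnected space $\Omega$ of states, with continuous maps $\omega\mapsto\omega\cdot\alpha$ from clopen sets $D_\alpha\subset\Omega$ into $\Omega$, for $\alpha\in\Sigma$. Words act from left to right. Let $\Gamma(\omega)$ be the set of words $w$ that are \emph{readable} at $\omega$, meaning that $\omega\cdot w$ is defined. For a measure $m$, let $m\cdot w$ be the image under $w$ of the restriction of $m$ to the states that read $w$. Put
\[
Lf(\omega)=\sum_{\alpha:\,\omega\in D_\alpha}f(\omega\cdot\alpha),
\qquad mL=\sum_{\alpha\in\Sigma}m\cdot\alpha .
\]
We call $m$ a \emph{$\beta$-eigenmeasure} if $mL=e^\beta m$.

A \emph{tree} is a nonempty subset of $\Sigma^*$ closed under taking prefixes. With the topology of pointwise convergence and the action $T\cdot w=\{w':ww'\in T\}$ for $w\in T$, the trees form an automaton $\mathcal T_\Sigma$. For every automaton the map $\Gamma:\Omega\to\mathcal T_\Sigma$ is continuous and equivariant.

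For a subshift $\Lambda$, let $B_l(\Lambda)$ be its set of words of length $l$ and $X_\Lambda$ its set of right-infinite sequences. Write $\bar w$ for the mirror image of $w$, and put
\[
P(x)=\{w:\bar wx\in X_\Lambda\}\quad(x\in X_\Lambda),\qquad
\Omega_\Lambda=\overline{\{P(x):x\in X_\Lambda\}}\subset\mathcal T_\Sigma .
\]
Since $P(\alpha x)=P(x)\cdot\alpha$, the space $\Omega_\Lambda$ is an automaton. It is the projective limit of the sets of $l$-past equivalence classes, which are the vertex sets of the canonical $\lambda$-graph system. Thus the vertex projections generate a copy of $C(\Omega_\Lambda)$ in $\OL$, on which $\sum_\alpha S_\alpha^*fS_\alpha=Lf$. We use the following known facts, which are also collected in \cite{Ma}.

\begin{lem}\label{known}
\begin{enumerate}
\item {\rm(\cite{Ma9})} The algebra $\OL$ is separable, unital and nuclear, and satisfies the UCT. The groups $K_0(\OL)$ and $K_1(\OL)$ are the cokernel and the kernel of $1-L$ on $C(\Omega_\Lambda,\Z)$. The unit corresponds to the function $1$.
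\item {\rm(\cite{Ma10})} If for every nonempty clopen $O\subset\Omega_\Lambda$ there is $n$ with $L^n1_O\ge2$, then $\OL$ is simple and purely infinite.
\item {\rm(\cite{MWY}, \cite{LN})} Restriction to $C(\Omega_\Lambda)$ maps the KMS-states at inverse temperature $\beta$ onto the probability $\beta$-eigenmeasures. It is injective if $\beta>0$.
\end{enumerate}
\end{lem}

In (ii), when $O$ is given by a vertex, $L^n1_O$ counts the labeled paths from that vertex to the vertices $n$ levels further down. So the hypothesis gives both $\lambda$-irreducibility and $\lambda$-condition (I), as required in \cite{Ma10}.

\begin{prop}\label{necessary}
Suppose that $\OL$ is simple and purely infinite. Then $K_1(\OL)$ is free, and the inverse temperatures form an interval $[a,\htop(\Lambda)]$ with $0<a\le\htop(\Lambda)$.
\end{prop}

\begin{proof}
The group $K_1(\OL)$ is a subgroup of the free abelian group $C(\Omega_\Lambda,\Z)$. Since $1\le L1\le|\Sigma|$ and $\OL$ has no tracial state, the inverse temperatures form a compact subset of $(0,\infty)$.

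Put $h=\htop(\Lambda)$. The identification of the top end is known (cf.\ \cite{FFN}, \cite{PWY}, \cite{Th1}), and goes as follows. The norm $\|L^n1\|$ is the largest number of words of length $n$ that can precede a point of $X_\Lambda$. For a measure of maximal entropy we therefore have
\[
nh=H(x_1,\dots,x_n\mid x_{n+1},x_{n+2},\dots)\le\log\|L^n1\|\le\log|B_n(\Lambda)| .
\]
So $L$ has spectral radius $e^h$. By Krein's theorem, the spectral radius of a positive operator on $C(\Omega_\Lambda)$ is an eigenvalue of its adjoint with a positive eigenvector. Hence $h$ is the largest inverse temperature.

Let $\beta_1<\beta<\beta_2$, and let $m_i$ be a probability $\beta_i$-eigenmeasure. Suppose that there is no nonzero $\beta$-eigenmeasure. By the Hahn--Banach theorem there is a real continuous $f$ with $Lf-e^\beta f>0$ everywhere. Integration against $m_2$ gives $m_2(f)>0$, so $f^+=\max(f,0)\ne0$. Moreover $Lf^+\ge(Lf)^+\ge e^\beta f^+$, and integration against $m_1$ gives $m_1(f^+)=0$. This is impossible, because KMS-states on a simple algebra are faithful.
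\end{proof}

We next show how to pass from an automaton to a subshift. Consider these conditions on an automaton $\Omega$ over $\Sigma$ and on a coding $\theta:\Sigma\to\{1,\dots,N\}^*$, extended to words by concatenation.
\begin{itemize}
\item[(A1)] The map $\Gamma$ is injective.
\item[(A2)] If $D_\alpha\ne\emptyset$, then $D_\alpha\cdot\alpha$ contains a state $\tau_\alpha$ with $\Gamma(\omega)\subset\Gamma(\tau_\alpha)$ for all $\omega\in D_\alpha\cdot\alpha$.
\item[(A3)] There are a letter $\mathsf r$ and a state $\rho$ with $D_{\mathsf r}\cdot\mathsf r=\{\rho\}$. Every state can be led into $D_{\mathsf r}$, and the states reachable from $\rho$ are dense.
\item[(C1)] For $\alpha\ne\alpha'$, the word $\theta(\alpha)$ is not a prefix of $\theta(\alpha')$. For some $k$, all code words begin with $1^k$, and in a concatenation of code words $1^k$ occurs nowhere else.
\item[(C2)] There are words $w_1,w_2$ with different first letters such that $\rho\cdot w_i=\rho$ and the lengths of $\theta(w_1),\theta(w_2)$ are coprime.
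\end{itemize}
For a proper prefix $p$ of a code word, possibly empty, let $D^p$ be the union of the $D_\alpha$ for which $\theta(\alpha)$ begins with $p$. Put
\[
\zeta_\beta=\sum_p e^{-\beta|p|}\,1_{D^p}\in C(\Omega).
\]
Let $\mathcal L$ be the set of factors of the words $\theta(w)$ with $w$ readable at some state.

\begin{prop}\label{coding}
Under these conditions the mirror images of the words of $\mathcal L$ form the language of a mixing coded system $\Lambda$, and the following hold.
\begin{enumerate}
\item $\OL$ is simple and purely infinite.
\item $(K_0(\OL),[1],K_1(\OL))\cong(\Coker(1-L),[\zeta_0],\Ker(1-L))$, where $L$ acts on $C(\Omega,\Z)$.
\item The KMS bundle of $\OL$ is isomorphic to the bundle of pairs $(\beta,m)$, with $\beta>0$ and $m$ a measure on $\Omega$, such that $m(\zeta_\beta)=1$ and
\begin{equation}\label{weighted}
m=\sum_{\alpha\in\Sigma}e^{-\beta|\theta(\alpha)|}\,m\cdot\alpha .
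\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\hat\Omega=\{(\omega,p):\omega\in D^p\}$, and identify $\omega$ with $(\omega,\emptyset)$. Put $(\omega,p)\cdot i=(\omega,pi)$ if this pair belongs to $\hat\Omega$, and $(\omega,p)\cdot i=\omega\cdot\alpha$ if $pi=\theta(\alpha)$ and $\omega\in D_\alpha$. This is an automaton over $\{1,\dots,N\}$, whose operator we call $\hat L$. Its readable words form $\mathcal L$. By (C1), a state of $\hat\Omega$ lies in $\Omega$ exactly when it reads $1^k$.

By (A3) and compactness, all states can be led to $\rho$ in a bounded number of steps. By (C2) there are loops at $\rho$ of every large length, and $\theta(w_1w_2)\ne\theta(w_2w_1)$. Hence:
\begin{itemize}
\item[$(*)$] For each nonempty open $O\subset\hat\Omega$ and all large $n$, every state is led into $O$ by at least two words of length $n$.
\end{itemize}
It follows that the mirror image of $\mathcal L$ is the language of a mixing subshift $\Lambda$. It is the coded system given by the mirror images of the first return words at $\rho$.

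We claim that $\Gamma(\hat\Omega)=\Omega_\Lambda$. For $x\in X_\Lambda$, the tree $P(x)$ is the decreasing intersection of the sets $\{w:x_n\cdots x_1w\in\mathcal L\}$. For infinitely many $n$ the word $x_n\cdots x_1$ has the form $\theta(\alpha)w'$. By (C1) and (A2) the corresponding set is then $\Gamma(\tau_\alpha\cdot w')$, computed in $\hat\Omega$. So $\Omega_\Lambda$ lies in the compact set $\Gamma(\hat\Omega)$. The set $\Gamma^{-1}(\Omega_\Lambda)$ is thus nonempty, closed and invariant, and by $(*)$ it is all of $\hat\Omega$. This proves the claim. Now (i) follows from $(*)$ and Lemma \ref{known}.

Let $n_0$ be the maximal length of a code word. Suppose that two states of $\hat\Omega$ have the same readable words, and let $w$ be such a word of length $n_0$. Some prefix of $w$ leads the first state into $\Omega$. It then leads the second into $\Omega$ as well, and by (A1) to the same state. Thus $\hat L^{n_0}$ maps $C(\hat\Omega)$ into its subalgebra $C(\Omega_\Lambda)$. Consequently $1-\hat L$ is invertible on $C(\hat\Omega,\Z)/C(\Omega_\Lambda,\Z)$. Also, each $\beta$-eigenmeasure $m$ on $\Omega_\Lambda$ has exactly one lift to an eigenmeasure on $\hat\Omega$, namely $f\mapsto e^{-\beta n_0}m(\hat L^{n_0}f)$. So we may compute the K-groups and the KMS bundle on $\hat\Omega$.

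For $f\in C(\hat\Omega,\Z)$ put $(\mathrm sf)(\omega)=\sum_pf(\omega,p)$. Then $\mathrm s$ is surjective, and $\mathrm s(1-\hat L)f=(1-L)(f|_\Omega)$. The states above a given $\omega$ form a finite rooted tree. Solving from the leaves, we see that $1-\hat L$ maps the functions vanishing on $\Omega$ bijectively onto $\Ker\mathrm s$. Hence restriction identifies the kernels of $1-\hat L$ and $1-L$, and $\mathrm s$ identifies their cokernels. As $\mathrm s1=\zeta_0$, this proves (ii).

Finally, a measure on $\hat\Omega$ with restriction $m$ to $\Omega$ is a $\beta$-eigenmeasure exactly when it equals $e^{-\beta|p|}m|_{D^p}$ on each $D^p\times\{p\}$ and $m$ satisfies \eqref{weighted}. Its mass is then $m(\zeta_\beta)$. This proves (iii).
\end{proof}

\section{Simplex bundles and stochastic matrices}

Let $I$ be a compact interval, possibly a point. For a finite set $F$, let $\PP(F)$ be the set of probability row vectors with the $\ell^1$-norm. The norm of a matrix is the largest norm of its rows. Given finite sets $F_n$, $n\ge1$, and stochastic $F_{n+1}\times F_n$ matrices $R_n(\beta)$ depending continuously on $\beta\in I$, put
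\[
\varprojlim R=\Bigl\{(\beta,x)\in I\times\prod_n\PP(F_n):x_n=x_{n+1}R_n(\beta)\text{ for all }n\Bigr\}.
\]

\begin{lem}\label{shadow}
Suppose that $y_n\in\PP(F_n)$ and $\|y_n-y_{n+1}R_n(\beta)\|\le2^{-n}$ for all $n$. Then there is a unique $(\beta,x)\in\varprojlim R$ with $\|x_n-y_n\|\to0$, and it satisfies $\|x_n-y_n\|\le2^{1-n}$. If $R'$ is a second system with $\|R_n-R'_n\|\le2^{-n}$ on $I$, this correspondence is a fibrewise affine homeomorphism $\varprojlim R'\to\varprojlim R$.
\end{lem}

\begin{proof}
Stochastic matrices are contractions. So $x_n=\lim_ky_kR_{k-1}(\beta)\cdots R_n(\beta)$ exists, uniformly in the data, and satisfies the estimate. For two points $x,x'$ of a fibre, $\|x_n-x_n'\|$ is nondecreasing in $n$, which gives uniqueness. Exchanging $R$ and $R'$ gives the inverse map.
\end{proof}

\begin{lem}\label{represent}
Every compact simplex bundle $(\Delta,\pi)$ with $\pi(\Delta)=I$ is isomorphic to some $\varprojlim R$.
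\end{lem}

\begin{proof}
Using a separating sequence of fibrewise affine functions, regard $\Delta$ as a compact subset of $I\times\ell^2$ with convex fibres $\Delta_\beta\subset\ell^2$. By \cite{LL}, a metrizable Choquet simplex is a projective limit of finite dimensional simplices under affine surjections. Fix $\gamma\in I$ and $\epsilon>0$. Lifting the vertices of a sufficiently late simplex, we obtain finitely many points $k_i\in\Delta_\gamma$ and continuous affine functions $p_i\ge0$ on $\Delta_\gamma$, with sum $1$, such that $\|\sum_ip_i(s)k_i-s\|<\epsilon$ on $\Delta_\gamma$.

After a small perturbation, the $p_i$ are continuous affine functions on all of $\ell^2$, have sum $1$, and are strictly positive on $\Delta_\gamma$. By compactness of $\Delta$,
\begin{equation}\label{chart}
p_i(s)>0,\qquad\Bigl\|\sum_ip_i(s)k_i-s\Bigr\|<\epsilon\qquad(s\in\Delta_\beta,\ \beta\in J)
\end{equation}
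for every small relatively open interval $J\ni\gamma$. Call these data an $\epsilon$-chart if moreover $J$ has length at most $\epsilon$.

For each $n$ we choose finitely many $\epsilon_n$-charts covering $I$, and a partition of unity with supports in their intervals. Let $F_n$ be the disjoint union of their index sets. For $i\in F_n$, write $\gamma_i,J_i,u_i$ for the base point, the interval and the member of the partition belonging to the chart of $i$. Put
\[
p^n(\beta,s)=(u_i(\beta)p_i(s))_{i\in F_n},\qquad\kappa_n(y)=\sum_{i\in F_n}y(i)k_i .
\]
The map $p^n$ is Lipschitz in $s$ with a constant $C_n\ge1$ independent of $\beta$. We make the choices inductively so that $\epsilon_{n+1}\le\min(\epsilon_n/2,2^{-n}/C_n)$, and so that $J_j\subset J_i$ whenever $j\in F_{n+1}$, $i\in F_n$ and $J_j$ meets the support of $u_i$.

Put $R_n(\beta)(j,i)=u_i(\beta)p_i(k_j)$ if $\gamma_j\in J_i$. Otherwise let this entry be $u_i(\beta)$ divided by the number of indices in the chart of $i$. These matrices are stochastic and continuous. If $y\in\PP(F_{n+1})$ is supported on $\{j:u_j(\beta)>0\}$, then by \eqref{chart}
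\begin{equation}\label{intertwine}
yR_n(\beta)=p^n(\beta,\kappa_{n+1}(y)),\qquad
\|\kappa_n(yR_n(\beta))-\kappa_{n+1}(y)\|\le\epsilon_n .
\end{equation}

For $(\beta,x)\in\varprojlim R$, every $x_n$ has such a support. Hence $\Theta(\beta,x)=\lim\kappa_n(x_n)$ exists uniformly, and $\Theta$ is continuous and fibrewise affine. The points $k_i$ used in $\kappa_n(x_n)$ lie in fibres over points within $\epsilon_n$ of $\beta$. Their distances from the convex set $\Delta_\beta$ tend to $0$, so $\Theta(\beta,x)\in\Delta_\beta$. By \eqref{intertwine},
\[
\|x_n-p^n(\beta,\Theta(\beta,x))\|\le2C_n\epsilon_{n+1}\longrightarrow0 ,
\]
so $\Theta$ is injective on each fibre, as in Lemma \ref{shadow}. For $s\in\Delta_\beta$, the vectors $y_n=p^n(\beta,s)$ satisfy $\|\kappa_n(y_n)-s\|\le\epsilon_n$, and therefore $\|y_n-y_{n+1}R_n(\beta)\|\le2^{-n}$. Lemma \ref{shadow} gives a point of $\varprojlim R$ that is mapped to $s$.
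\end{proof}

The next lemma simulates a given function of $\beta$ by independent samples whose law depends on $\beta$.

\begin{lem}\label{simulate}
Let $q_\beta$, $\beta\in I$, be probability distributions on a countably infinite set $\CC$. Suppose that for some $c_0\in\CC$ the function $u(\beta)=q_\beta(c_0)$ is continuous and injective, with values in $(0,1)$. Let $E$ be finite, $p:I\to\PP(E)$ continuous and $\epsilon>0$. For all large $\ell$ there is a surjection $\xi:\CC^\ell\to E$ whose law under $q_\beta^{\otimes\ell}$ is within $\epsilon$ of $p(\beta)$ for every $\beta\in I$.
\end{lem}

\begin{proof}
Let $\hat\beta\in I$ be the point for which $u(\hat\beta)$ is nearest to the frequency of $c_0$ in the first half of the sample. By Chebyshev's inequality, $\hat\beta\to\beta$ in probability, uniformly in $\beta$. Fix an integer $M>2|E|/\epsilon$. The number of occurrences of $c_0$ in the second half, taken modulo $M$, tends to the uniform distribution uniformly in $\beta$. Indeed $\sup_\beta|1-u(\beta)+u(\beta)\lambda|<1$ for each $M$-th root of unity $\lambda\ne1$.

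Use this residue to sample from a probability vector with entries in $M^{-1}\Z$ that is within $|E|/M$ of $p(\hat\beta)$. Finally change the resulting map at $|E|$ points to make it surjective. Each point has probability at most $\max(u(\beta),1-u(\beta))^\ell$, which tends to $0$ uniformly.
\end{proof}

\section{A language with prescribed eigenmeasures}

In this section $(\Delta,\pi)$ is a compact simplex bundle with base $[a,b]$, where $0<a\le b$. We construct an automaton whose probability $\beta$-eigenmeasures, for $\beta\ge a$, form this bundle.

Every metrizable Choquet simplex is affinely homeomorphic to the set of invariant probability measures of a subshift of zero entropy \cite[Theorem 1.4]{CD}. Fix such a subshift $Z$ for $\Delta_b$, and identify $\Delta_b$ with its invariant probability measures. We write $\nu[\by]$ for the measure of the cylinder of a word $\by$. Let $\YY$ be the alphabet of $Z$ together with two new symbols $\#,\natural$, called markers.

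Put $r_0=1$, $d_l=\lceil e^br_{l-1}\rceil-1$ and $r_l=e^br_{l-1}-d_l\in(0,1]$. This is the infinite R\'enyi--Parry expansion of $1$ in base $e^b$. We have $0\le d_l<e^b$, and infinitely many $d_l$ are nonzero. The function
\[
\psi(\beta)=\sum_{l\ge1}d_le^{-\beta l}\qquad(\beta>0)
\]
is continuous and strictly decreasing, with $\psi(b)=1$. Put
\[
\CC=\{(l,\iota):l\ge1,\ 1\le\iota\le d_l\},\qquad q_\beta(l,\iota)=e^{-\beta l}/\psi(\beta).
\]
If $c_0\in\CC$ has minimal $l$, then $q_\beta(c_0)$ is strictly increasing, so Lemma \ref{simulate} applies. Our alphabet is
\[
\Sigma_0=\{0\}\cup\{(\iota,y):\iota\in\Z,\ 1\le\iota<e^b,\ y\in\YY\}.
\]
For $c=(l,\iota)\in\CC$ and $y\in\YY$, call the word $[c,y]=0^{l-1}(\iota,y)$ a \emph{block}. For $\bc\in\CC^k$ and $\by\in\YY^k$ put $[\bc,\by]=[c_1,y_1]\cdots[c_k,y_k]$.

By Lemma \ref{represent} we may assume $\Delta=\varprojlim R$, with $F_n=\{1,\dots,|F_n|\}$. Write $x_n(s)$ for the coordinates of $s\in\Delta$, and fix a metric on $\Delta$.

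\begin{lem}\label{top}
There are $\nu_{n,i}\in\Delta_b$ for $i\in F_n$, and numbers $\eta_n\in(0,b)$ decreasing to $0$, such that the maps $g_n(s)=\sum_ix_n(s)(i)\,\nu_{n,i}$ satisfy
\[
\sup\{\dist(g_n(s),s):\pi(s)\ge b-\eta_n\}\longrightarrow0 .
\]
\end{lem}

\begin{proof}
For $i\in F_n$, take a point of $\prod_k\PP(F_k)$ whose $k$-th coordinate is $\delta_iR_{n-1}(b)\cdots R_k(b)$ for $k\le n$. Let $\nu_{n,i}$ be a nearest point of $\Delta_b$ in a product metric. By compactness the distance between the two tends to $0$ as $n\to\infty$, uniformly in $i$. Hence $x_k(g_n(s))\to x_k(s)$ uniformly on $\Delta_b$ for each $k$, that is, $g_n$ tends to the identity uniformly on $\Delta_b$. Since $\dist(g_n(s),s)$ is continuous on $\Delta$, all sufficiently small $\eta_n$ will do.
\end{proof}

We choose integers $\ell_1<\ell_2<\cdots$ inductively, each large enough for the requirements below. We first require
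\begin{equation}\label{lengths}
\ell_n\ge n\sum_{j\le n+1}(|F_j|+2),\qquad\psi(b-\eta_{n+1})^{-\ell_n}\le1/n .
\end{equation}
Put $t_n=\ell_1+\dots+\ell_n$, $t_0=0$ and $E_n=F_n\times B_{\ell_n-2}(Z)$. We identify $(i,\by)\in E_n$ with the word
\[
\#\,y_1\cdots y_i\,\natural\,y_{i+1}\cdots y_{\ell_n-2}\in\YY^{\ell_n}.
\]
For $j\in F_{n+1}$, consider the probability vector $(i,\by)\mapsto R_n(\beta)(j,i)\,\nu_{n,i}[\by]$ on $E_n$. If $\ell_{n+1}$ is large, Lemma \ref{simulate} gives surjections $\xi_{n,j}:\CC^{\ell_{n+1}}\to E_n$ whose laws are within $2^{-n}$ of these vectors for all $\beta\in[a,b]$. For $e=(j,\by')\in E_{n+1}$ put $\xi_e=\xi_{n,j}$, and let $P_n(\beta)(e,\cdot)$ be the law of $\xi_e$. It is continuous in $\beta$.

The system whose rows are the exact vectors has projective limit $\Delta$, with coordinates $x_n(s)(i)\nu_{n,i}[\by]$. Hence Lemma \ref{shadow} gives an isomorphism $\Delta\cong\varprojlim P$ whose coordinates $X_n(s)\in\PP(E_n)$ satisfy
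\begin{equation}\label{coordinates}
\sum_{(i,\by)\in E_n}\bigl|X_n(s)(i,\by)-x_n(s)(i)\,\nu_{n,i}[\by]\bigr|\le2^{1-n}.
\end{equation}

We now define a countable graph with edges labeled by blocks. It has a vertex $o$ of depth $0$. The vertices of \emph{stage} $n$ are the pairs $(e,\bc)$ with $e\in E_n$, $\bc\in\CC^k$ and $0\le k<\ell_n$. Such a vertex has \emph{depth} $t_n-k$. For every $c\in\CC$ it emits one edge, labeled $[c,e_{k+1}]$. If $k+1<\ell_n$, this edge ends at $(e,\bc c)$. Otherwise it ends at $(\xi_e(\bc c),\emptyset)$ if $n>1$, and at $o$ if $n=1$. Each edge lowers the depth by one. The \emph{track} of a path labeled $[\bc,\by]$ is $\by$.

Let $T_v$ be the tree of all words $w0^j$, where $j\ge0$ and $w$ labels a possibly empty path from $v$. Let $K_n$ be the set of factors of the words in the trees $T_v$ with $v$ of depth at most $t_n$. Define
\[
\Omega_0=\overline{\{K_n\cdot w:n\ge1,\ w\in K_n\}}\subset\mathcal T_{\Sigma_0},
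\qquad\Phi_n(\beta)=\sum_{w\in K_n}e^{-\beta|w|}.
\]
A word of $K_n$ has at most $t_n$ nonzero letters, so $\Phi_n(\beta)<\infty$ for $\beta>0$. The set $K_n$ is fixed before $\ell_{n+1}$ is chosen, and our last requirement is $\ell_{n+1}\ge e^a\Phi_n(a)$. Since $\Phi_{n+1}(a)\ge\sum_{k\le\ell_{n+1}}\psi(a)^k\ge\ell_{n+1}$, we obtain
\begin{equation}\label{growth}
\Phi_{n+1}(a)\ge e^a\Phi_n(a).
\end{equation}

\begin{lem}\label{graph}
\begin{enumerate}
\item A track of length $k$ has $O(\sqrt k)$ markers, and its factors without markers are words of $Z$. The number $M_k$ of such tracks satisfies $M_k^{1/k}\to1$.
\item If a word $w$ has three letters with second coordinate $\#$, then all paths whose label ends with $w$ have the same terminal vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\ell_n$ is strictly increasing, a path of length $k$ meets $O(\sqrt k)$ stages. A track is determined by its markers and the words of $Z$ between them. For each $\epsilon>0$ we have $|B_l(Z)|\le C_\epsilon e^{\epsilon l}$, and so $M_k\le(2C_\epsilon k)^{O(\sqrt k)}e^{\epsilon k}$.

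(ii) The blocks from the second $\#$ up to the third are complete and form one stage. Their number determines $n$, and they display $e\in E_n$ and the argument of $\xi_e$. This determines the next vertex, and hence all later ones.
\end{proof}

Let $\Omega_1$ be the compact set of all $T\cdot\alpha$ with $T\in\Omega_0$ and $\alpha$ a nonzero letter in $T$. If $w\in K_n$ ends in a nonzero letter, then $K_n\cdot w$ is the union of the $T_v$ over the terminal vertices $v$ of the paths that start at depth at most $t_n$ and whose labels end with $w$. So every element of $\Omega_1$ is a limit of unions of trees $T_v$.

Let $T$ be such a union or limit. Its words have the form $[\bc,\by]0^j$, and membership does not depend on $j$. Whether some $\by$ satisfies $[\bc,\by]\in T$ is a clopen condition on $T$ that depends only on the length of $\bc$. The supremum of the lengths for which it holds is the \emph{height} of $T$. It is a continuous function with values in $\Zb$, and the height of $T_v$ is the depth of $v$.

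Since the $\xi_e$ are surjective, every vertex is reached from arbitrarily great depth. So $T_v\in\Omega_1$ for every $v$, by Lemma \ref{graph}(ii). For $y\in X_Z$, the tree
\[
T^y=\{[\bc,y_1\cdots y_k]0^j:k,j\ge0,\ \bc\in\CC^k\}
\]
is a limit of trees $T_v$, and hence also lies in $\Omega_1$.

\begin{lem}\label{induce}
For $\beta>0$, the formula
\begin{equation}\label{zeros}
m=(1-e^{-\beta})\sum_{j\ge0}e^{-\beta j}\,m'\cdot0^j
\end{equation}
gives an affine bijection between the probability $\beta$-eigenmeasures $m$ on $\Omega_0$ and the probability measures $m'$ on $\Omega_1$ with
\begin{equation}\label{block}
m'=\psi(\beta)\sum_{c\in\CC,\,y\in\YY}q_\beta(c)\,m'\cdot[c,y].
\end{equation}
It is continuous in both directions, jointly with $\beta$.
\end{lem}

\begin{proof}
Given $m$, put $m'=(e^\beta-1)^{-1}\sum_{\alpha\ne0}m\cdot\alpha$. The eigenvalue equation reads $m=e^{-\beta}m\cdot0+(1-e^{-\beta})m'$, and iteration gives \eqref{zeros}. Substituting \eqref{zeros} into the definition of $m'$ gives \eqref{block}. These steps are reversible. Every $0^j$ is readable on all of $\Omega_1$, so $\|m\|=\|m'\|$. Continuity is clear from the two formulas.
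\end{proof}

\begin{lem}\label{classify}
Equation \eqref{block} has no probability solution for $\beta>b$. For $\beta<b$ every solution is carried by the trees $T_v$. For $\beta=b$ the probability solutions are exactly the images of the measures $\nu\in\Delta_b$ under $y\mapsto T^y$.
\end{lem}

\begin{proof}
Let $\Omega_2$ be the Borel set of trees that, for every $k$, have the form $T'\cdot w$ with $T'\in\Omega_1$ and $w$ a product of $k$ blocks. It is invariant under blocks, contains all $T_v$, and carries every solution $m'$.

Suppose that $T\in\Omega_2$ and that $T\cdot w_0$ has finite height, where $w_0$ is empty or a block. We claim that $T$ is some $T_v$. Choose $t_n$ larger than this height. Write $T=T'\cdot w$ with $w$ a product of $t_{n+3}$ blocks, and $T'=\lim T'_i$ with each $T'_i$ a union of trees $T_v$. For large $i$, the tree $T'_i\cdot ww_0$ has height less than $t_n$. So $w$ labels a path from depth at least $t_{n+3}$ to depth at most $t_n$, and it contains three symbols $\#$. By Lemma \ref{graph}(ii), $T'_i\cdot w=T_v$ for one vertex $v$ and all large $i$. This proves the claim.

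Thus $\Omega_2$ splits into two invariant sets: the set of all $T_v$, and the set $\Omega_\infty$ of its elements of infinite height. The restrictions of $m'$ to them both satisfy \eqref{block}. For the first, the mass at height $k$ is $\psi(\beta)$ times the mass at height $k+1$. It therefore vanishes unless $\psi(\beta)>1$, that is, unless $\beta<b$. For the second restriction $m'_\infty$, iteration gives
\[
\|m'_\infty\|=\psi(\beta)^k\sum_{\bc\in\CC^k}q_\beta^{\otimes k}(\bc)
\int\bigl|\{\by:[\bc,\by]\in T\}\bigr|\,dm'_\infty(T).
\]
The integrand lies between $1$ and $M_k$. If $m'_\infty\ne0$, Lemma \ref{graph}(i) forces $\psi(\beta)=1$. Then $\beta=b$, and the integrand is $1$ almost everywhere for every $\bc$.

It remains to identify a probability solution $m'$ at $\beta=b$. By what we have shown, it is a stationary distribution of the Markov chain
\[
T_t=T_{t-1}\cdot[c_t,y_t],
\]
where the $c_t$ are independent with law $q_b$, and $y_t$ is the unique possible symbol. Take the stationary chain indexed by $t\in\Z$, and let $\mathcal F$ be the $\sigma$-algebra of the times $t\le0$. The sequence $(c_t)_{t\ge1}$ is independent of $\mathcal F$.

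By Lemma \ref{graph}(i), the stationary process $(y_t)$ almost surely contains no marker, so its law $\nu$ belongs to $\Delta_b$. Since $\nu$ has zero entropy, $y=(y_1,y_2,\dots)$ is almost surely a function of $(y_t)_{t\le0}$, and so is $\mathcal F$-measurable. Fix $\bc\in\CC^k$. The event $[\bc,y_1\cdots y_k]\notin T_0$ is both independent of and disjoint from the event $(c_1,\dots,c_k)=\bc$, which has positive probability. So it is null. Thus $T^y\subset T_0$ almost surely, and equality holds because the integrand above is $1$. Hence $m'$ is the image of $\nu$.

Conversely, each such image satisfies \eqref{block}, because $T^y\cdot[c,y_1]=T^{\sigma y}$.
\end{proof}

\begin{prop}\label{language}
\begin{enumerate}
\item The pairs $(\beta,m)$, with $\beta\ge a$ and $m$ a probability $\beta$-eigenmeasure on $\Omega_0$, form a bundle isomorphic to $(\Delta,\pi)$.
\item For such a pair and $m$-almost every $T$, the set of letters in $T$ has the form $\{0\}\cup\{(\iota,y):1\le\iota\le d\}$ for some $y\in\YY$ and $d\ge0$. The distribution of $d$ depends only on $\beta$.
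\end{enumerate}
\end{prop}

\begin{proof}
Let $a\le\beta<b$ and $\vartheta=1/\psi(\beta)$. By Lemma \ref{classify}, the probability solutions of \eqref{block} are the measures
\begin{equation}\label{abel}
m'=(1-\vartheta)\sum_{t\ge0}\vartheta^t\mu_t,
\end{equation}
where $\mu_t$ is a probability measure on the trees $T_v$ of height $t$ and $\mu_t=\sum_{c,y}q_\beta(c)\mu_{t+1}\cdot[c,y]$. The trees $T_v$ of height $t_n$ correspond bijectively to $E_n$. Such sequences therefore correspond to the points $(\mu_{t_n})_n$ of the fibre of $\varprojlim P$ over $\beta$.

For $s\in\Delta_\beta$, let $m'_s$ be the solution with $\mu_{t_n}=X_n(s)$. For $s\in\Delta_b$, let $m'_s$ be the image of $s$ under the continuous injection $y\mapsto T^y$. This defines a fibrewise affine bijection from $\Delta$ onto the probability solutions with $\beta\ge a$. It is continuous over $[a,b)$ by \eqref{abel}, and its restriction to $\Delta_b$ is continuous. Since $\Delta$ is compact, (i) will follow once we show that $m'_{s_r}\to m'_s$ whenever $s_r\to s\in\Delta_b$ and $\beta_r=\pi(s_r)<b$.

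A limit of eigenmeasures is an eigenmeasure. By Lemmas \ref{induce} and \ref{classify}, every limit point of $(m'_{s_r})$ is thus $m'_\nu$ for some $\nu\in\Delta_b$. Fix $\by\in B_k(Z)$ and $\bc\in\CC^k$, and let $O$ be the clopen set of trees containing $[\bc,\by]$. As $m'_\nu(O)=\nu[\by]$, it suffices to show that $m'_{s_r}(O)\to s[\by]$.

Call a depth $t$ of stage $n$ \emph{regular} if $t_{n-1}+k\le t\le t_n-|F_n|-2$. At such a depth the next $k$ track symbols lie in the same stage and after both markers. By \eqref{coordinates} and the invariance of the $\nu_{n,i}$, the measure $\mu_t$ belonging to $s_r$ satisfies
\[
|\mu_t(O)-g_n(s_r)[\by]|\le2^{1-n}.
\]
For large $r$, let $n_r$ be the largest $n$ with $\beta_r\ge b-\eta_n$. Then $n_r\to\infty$. Given $\epsilon>0$, Lemma \ref{top} provides $n_0$ such that, for all large $r$, we have $|\mu_t(O)-s[\by]|<\epsilon$ at all regular depths of the stages $n_0,\dots,n_r$.

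By the first inequality in \eqref{lengths}, the depths that are irregular or at most $t_{n_0}$ form a set of density zero. Their total weight in \eqref{abel} tends to $0$, because $\vartheta\to1$. Since $\beta_r<b-\eta_{n_r+1}$, the second inequality shows that the depths beyond $t_{n_r}$ have total weight at most $1/n_r$. Hence $m'_{s_r}(O)\to s[\by]$, and (i) is proved.

For (ii), let $T$ be some $T^y$, or some $T_v$ with $v\ne o$. The letters of $T\cdot0^j$ have the stated form with $d=d_{j+1}$. For $T=T_o$ they have this form with $d=0$. The mass of $T_o$ under $m'$ is $1-1/\psi(\beta)$, so (ii) follows from \eqref{zeros}.
\end{proof}

\section{The subshift $\Lambda$ and the $C^*$-algebra $\OL$}

From now on $A$ is a unital UCT Kirchberg algebra with free $K_1(A)$, the bundle $(\Delta,\pi)$ has base $[a,h]$ with $0<a\le h$, and $N>e^h$. We first encode the K-theory of $A$.

\begin{lem}\label{gadget}
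There are continuous maps $\phi_1,\phi_2$ of $\Zb$ fixing $\infty$, and distinct $v_1,v_2\in\Zp$, with the following property. The operator $Bf=f-f\circ\phi_1-f\circ\phi_2$ on $C(\Zb,\Z)$ has $\Ker B\cong K_1(A)$ and $\Coker B\cong K_0(A)$, and under the second isomorphism
\[
[1]=0,\qquad[\delta_{v_1}]=[1_A],\qquad[\delta_{v_2}]=-[1_A].
\]
\end{lem}

\begin{proof}
Put $G=K_0(A)$. Map the free abelian group on the symbols $e_{g,n}$, where $g\in G$ and $n\ge1$, onto $G$ by $e_{g,n}\mapsto g$. Choose a basis $r_1,r_2,\dots$, possibly finite, of the kernel of $\bigoplus_G\Z\to G$, and write $r_n$ in the symbols $e_{g,n}$. These elements and all $e_{g,n}-e_{g,n+1}$ form a basis of the relations. Each generator occurs in at most three of them.

Take these relations as the columns of a matrix, and add a zero column for each element of a basis of $K_1(A)$. After identifying the two countably infinite index sets, we have a square integer matrix $M$ with finitely many nonzero entries in each row and column. On finitely supported vectors it has kernel $K_1(A)$ and cokernel $G$. Let $M^\pm$ be its positive and negative parts, and put
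\[
X=\begin{bmatrix}2&M^+\\1&1+M^-\end{bmatrix}.
\]
Then $(X-1)(\xi,\eta)=(\xi+M^+\eta,\xi+M^-\eta)$. So $\Ker(X-1)\cong\Ker M$, and $(\xi,\eta)\mapsto[\xi-\eta]$ identifies $\Coker(X-1)$ with $G$. The two copies $v_1,v_2$ of the generator $e_{[1_A],1}$ have the classes $[1_A]$ and $-[1_A]$.

The graph with adjacency matrix $X$ is locally finite, and each vertex emits at least two edges. Replace the edges leaving each vertex by a finite binary tree. As in the proof of Proposition \ref{coding}(ii), this changes neither the kernel, nor the cokernel, nor the classes of the old vertices. Enumerate the vertices by $\Zp$. The two edges leaving each vertex define finite-to-one maps $\phi_1,\phi_2$, which extend continuously to $\Zb$. Finally, $C(\Zb,\Z)$ is the direct sum of the finitely supported functions and the constants, and $B1=-1$.
\end{proof}

Choose $Z$ and $\YY$ for the simplex $\Delta_h$ as in Section 4. Since $a>0$ and $h<\log N$, we can fix $k\ge4$ so large that $Q=k^2+k+1$ satisfies
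\begin{equation}\label{room}
e^{-Qa}<1/3,\qquad N^{k(k-1)-1-|\YY|}\ge e^{Qh}.
\end{equation}
Put $\beta_0=Q^{-1}\log3<a$. For $\beta\ge\beta_0$ define
\begin{equation}\label{xz}
x=e^{-Q\beta},\qquad z=\frac{x}{1-x^2/(1-x)},\qquad\chi(\beta)=-\log z .
\end{equation}
Then $x\le1/3$ and $x<z\le2/5$. The function $\chi$ is positive, continuous and strictly increasing, and $\chi(h)<Qh$.

We apply Section 4 to the bundle $(\Delta,\chi\circ\pi)$, whose base is $[a',\chi(h)]$ with $a'=\chi(a)$. This gives $\Sigma_0$, $K_n$, $\Phi_n$ and $\Omega_0$. The tree $K_\infty=\bigcup_nK_n$ lies in $\Omega_0$ and contains every element of $\Omega_0$. By \eqref{growth}, the nonnegative integers
\begin{equation}\label{jn}
j_n=\bigl\lceil\log(n^2\Phi_n(a'))/a'\bigr\rceil\qquad(n\ge1)
\end{equation}
are strictly increasing. For $j\ge j_1$ let $n(j)$ be the largest $n$ with $j_n\le j$, and put $n(\infty)=\infty$.

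Let $J\ge0$ be an integer, to be fixed in Section 7. Let $U=\{-J,-J+1,\dots\}\cup\{\infty\}$ and $\rho=-J\in U$. Let $V$ and $W$ be copies of $\Zb$, and let $U',W',\Omega_0'$ be copies of $U,W,\Omega_0$. Our automaton has the seven parts
\[
\Omega=V\sqcup(U\sqcup W\sqcup\Omega_0)\sqcup(U'\sqcup W'\sqcup\Omega_0').
\]
The letters of $\Sigma_0$ act on $\Omega_0$ only, as before. The other letters act as follows, where $i=1,2$ and $Y\in\{U,W,\Omega_0\}$.
\[
\begin{array}{c|l|l}
\text{letter}&\text{domain}&\text{image}\\\hline
\mathsf u&j\in U&j+1\in U\\
\mathsf c&j\in U,\ j\ge j_1&K_{n(j)}\in\Omega_0\\
\mathsf v&j\in U,\ j\ge0&j\in V\\
\mathsf f_i&j\in V&\phi_i(j)\in V\\
\mathsf t_i&j\in V,\ j\ne v_i&j\in W\\
\mathsf d&j\in W,\ j\ge1&j-1\in W\\
\mathsf r&W\sqcup\Omega_0&\rho\\
\mathsf s_1^Y&\omega\in Y&\omega'\in Y'\\
\mathsf s_2^Y&\omega'\in Y'&\omega'\in Y'\\
\mathsf s_3^Y&\omega'\in Y'&\omega\in Y
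\end{array}
\]
The counter $U$ controls the cost of entering $\Omega_0$, and will cut off the inverse temperatures at $a$. The part $V$ carries the K-theory, and $W$ separates its states. The primed copies remove the contribution of all other parts to K-theory.

Each code word $\theta(\alpha)$ is obtained from the pattern $1^k2(*^{k-1}2)^k$, of length $Q$, by filling its $k(k-1)$ stars with symbols from $\{1,\dots,N\}$.
\begin{itemize}
\item For $(\iota,y)\in\Sigma_0$, the filling consists of $1$, a word of length $|\YY|$ that encodes $y$, and a word that encodes $\iota$ and depends only on $\iota$. This is possible by \eqref{room}.
\item The filling of $\mathsf t_2$ begins with $22$, and that of $\mathsf t_1$ begins with $212$.
\item The remaining $17$ letters receive distinct fillings that begin with $211$.
\end{itemize}
Finally we append one more symbol $2$ to $\theta(\mathsf r)$, so that it has length $Q+1$.

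\begin{lem}\label{conditions}
The automaton $\Omega$ and the coding $\theta$ satisfy {\rm(A1)--(A3), (C1)} and {\rm(C2)}.
\end{lem}

\begin{proof}
The readable letters determine the part containing a state. A state of $\Omega_0$ is the set of its readable words over $\Sigma_0$. The powers of $\mathsf d$ separate $W$. Hence the letters $\mathsf t_i$, of which at least one is readable at each state of $V$, separate $V$. The word $\mathsf u^J\mathsf v$ maps $U$ injectively into $V$, and $\mathsf s_3^Y$ maps $Y'$ injectively onto $Y$. This proves (A1).

On $\Omega_0$ and $\Omega_0'$, let $\preceq$ be inclusion of trees. Within each of the other parts, let $\omega_1\preceq\omega_2$ mean that $\omega_2\in\{\omega_1,\infty\}$. If $\omega_1\preceq\omega_2$ and $\alpha$ is readable at $\omega_1$, then it is readable at $\omega_2$, and $\omega_1\cdot\alpha\preceq\omega_2\cdot\alpha$. So $\Gamma(\omega_1)\subset\Gamma(\omega_2)$. Each part has a greatest element. Each letter other than $\mathsf r$ has its domain in one part, and $\mathsf r$ has a single image. This proves (A2).

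Every state can be led into $W\sqcup\Omega_0$. From $\rho$ one reaches all finite points of $U,V,W$, all trees $K_n\cdot w$, and the primed copies of those outside $V$. This proves (A3). Condition (C1) is clear from the pattern. For (C2), take $w_1=\mathsf s_1^U\mathsf s_3^U$ and $w_2=\mathsf u^j\mathsf c\mathsf r$ with $j$ large and even. Their codes have the coprime lengths $2Q$ and $(j+2)Q+1$.
\end{proof}

Let $\Lambda$ be the subshift given by $\Omega$ and $\theta$. By Proposition \ref{coding} we have the following.

\begin{thm}\label{simple}
The subshift $\Lambda$ is a mixing coded system over $N$ symbols, and $\OL$ is simple and purely infinite.
\end{thm}

\section{The K-theory for $\OL$}

Write a function on $\Omega$ as $f=(f_V,f_1,f_2)$. Here $f_1$ is its restriction to $U\sqcup W\sqcup\Omega_0$, and $f_2$ is its restriction to the primed copy of this space. We regard both as functions on the unprimed space.

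\begin{lem}\label{reduce}
Define $Cf_1\in C(V,\Z)$ by $Cf_1(j)=\sum_{i:\,j\ne v_i}f_1(j\cdot\mathsf t_i)$. The maps $f\mapsto f_V$ and $f\mapsto f_V-Cf_2$ induce isomorphisms $\Ker(1-L)\cong\Ker B$ and $\Coker(1-L)\cong\Coker B$, respectively.
\end{lem}

\begin{proof}
From the table,
\[
(1-L)(f_V,f_1,f_2)=\bigl(Bf_V-Cf_1,\ H(f_V,f_1)-f_2,\ -f_1\bigr)
\]
for a homomorphism $H$. Consider the equation $(1-L)f=g$. Its third component determines $f_1=-g_2$, and its second determines $f_2$ from $f_V$. What remains is $Bf_V=g_V-Cg_2$. Both assertions follow.
\end{proof}

\begin{thm}\label{Kthm}
We have $(K_0(\OL),[1],K_1(\OL))\cong(K_0(A),[1_A],K_1(A))$, and $\OL\cong A$.
\end{thm}

\begin{proof}
The groups are identified by Proposition \ref{coding}(ii) and Lemmas \ref{reduce} and \ref{gadget}. We compute the class of $\zeta_0$. This function is constant on $W'$. So the term involving $C$ is a multiple of $2-\delta_{v_1}-\delta_{v_2}$, whose class is $0$.

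Let $n_i$ be the number of proper prefixes of $\theta(\mathsf t_i)$ that are not prefixes of $\theta(\mathsf f_1)$. These are prefixes of no other code word. Their lengths start at $k+4$ for $i=1$ and at $k+3$ for $i=2$, so $n_2=n_1+1$. On $V$, the function $\zeta_0$ equals a constant minus $n_1\delta_{v_1}+n_2\delta_{v_2}$. Its class is $(n_2-n_1)[1_A]=[1_A]$.

Unital UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$ \cite{Kir}, \cite{Ph}. Hence $\OL\cong A$.
\end{proof}

\section{KMS-states and topological entropy}

We solve \eqref{weighted} for $\beta\ge\beta_0$, with $x$ and $z$ as in \eqref{xz}. Let $m_U,m_V,m_W,m_0$ be the restrictions of $m$ to $U,V,W,\Omega_0$, and let $L_0$ be the operator of the automaton $\Omega_0$ over $\Sigma_0$.

On a primed part, \eqref{weighted} says that $m$ is $x/(1-x)$ times the copy of its restriction to the corresponding unprimed part. After substituting this, the remaining equations become
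\begin{equation}\label{system}
\begin{aligned}
m_U&=\kappa\,\delta_\rho+z\,m_U\cdot\mathsf u,\\
m_V&=x\,(m_U\cdot\mathsf v+m_V\cdot\mathsf f_1+m_V\cdot\mathsf f_2),\\
m_W&=z\,(m_V\cdot\mathsf t_1+m_V\cdot\mathsf t_2+m_W\cdot\mathsf d),\\
m_0&=z\,(m_U\cdot\mathsf c+m_0L_0),
\end{aligned}
\end{equation}
where
\begin{equation}\label{kappa}
\kappa=ze^{-\beta}(\|m_W\|+\|m_0\|).
\end{equation}
Define
\begin{align*}
G_U&=\sum_{j\ge-J}z^{j+J}\delta_j,&
G_V&=\sum_{w\in\{\mathsf f_1,\mathsf f_2\}^*}x^{|w|+1}\,G_U\cdot\mathsf vw,\\
G_W&=\sum_{i=1,2}\ \sum_{l\ge0}z^{l+1}\,G_V\cdot\mathsf t_i\mathsf d^l,&
G_0&=\sum_{w\in\Sigma_0^*}z^{|w|+1}\,G_U\cdot\mathsf cw .
\end{align*}
The first three have finite mass, because $z<1$ and $2x<1$.

\begin{lem}\label{cutoff}
The mass of $G_0$ is finite for $\beta\ge a$ and infinite for $\beta_0\le\beta<a$.
\end{lem}

\begin{proof}
We have $\|G_0\|=z^{J+1}\sum_{j\ge j_1}z^j\Phi_{n(j)}(\chi(\beta))$, which decreases with $\beta$. At $\beta=a$ we have $z=e^{-a'}$, and by \eqref{jn} the sum is at most
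\[
\frac1{1-z}\sum_ne^{-a'j_n}\Phi_n(a')\le\frac1{1-z}\sum_nn^{-2}.
\]
For $\beta<a$, the term with $j=j_n$ is at least
\[
e^{(a'-\chi(\beta))j_n}\,e^{-a'j_n}\Phi_n(a')\ge e^{(a'-\chi(\beta))(n-1)}\,e^{-a'}n^{-2},
\]
which tends to infinity.
\end{proof}

Put $\varrho(\beta)=ze^{-\beta}(\|G_W\|+\|G_0\|)$. This function decreases with $\beta$, and it depends on $J$ only through the factor $z^J$. We now fix $J$ so large that $\varrho(a)<1$. By dominated convergence, the four measures are norm continuous in $\beta\ge a$.

\begin{lem}\label{solutions}
For $\beta_0\le\beta<a$, equation \eqref{weighted} has no nonzero solution. For $\beta\ge a$, its solutions correspond bijectively to the $\chi(\beta)$-eigenmeasures $\mu$ of $\Omega_0$, by
\begin{equation}\label{solution}
(m_U,m_V,m_W,m_0)=(\kappa G_U,\ \kappa G_V,\ \kappa G_W,\ \kappa G_0+\mu),
\qquad\kappa=\frac{ze^{-\beta}\|\mu\|}{1-\varrho(\beta)} .
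\end{equation}
\end{lem}

\begin{proof}
Since $z<1$ and $2x<1$, the first three equations of \eqref{system} have the unique solution $\kappa G_U,\kappa G_V,\kappa G_W$. If $\kappa=0$, then $m=0$ by \eqref{kappa}. Suppose that $\kappa>0$. By the fourth equation, the measures $z^lm_0L_0^l$ decrease to a measure $\mu$ with $\mu=z\mu L_0$, and $m_0=\kappa G_0+\mu$. So $G_0$ is finite, and $\beta\ge a$ by Lemma \ref{cutoff}. Equation \eqref{kappa} then reads $\kappa=\kappa\varrho(\beta)+ze^{-\beta}\|\mu\|$, which gives \eqref{solution}. Conversely, \eqref{solution} satisfies \eqref{system} and \eqref{kappa}.
\end{proof}

\begin{thm}\label{KMSthm}
The KMS bundle of $\OL$ is isomorphic to $(\Delta,\pi)$, and $\htop(\Lambda)=h$.
\end{thm}

\begin{proof}
By Propositions \ref{coding} and \ref{language} and Lemma \ref{solutions}, the inverse temperatures in $[\beta_0,\infty)$ are exactly the points of $[a,h]$. By Proposition \ref{necessary}, all inverse temperatures form an interval ending at $\htop(\Lambda)$. Since $\beta_0<a$, there are none below $\beta_0$, and $\htop(\Lambda)=h$.

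For $s\in\Delta_\beta$, let $\mu_s$ be the probability $\chi(\beta)$-eigenmeasure given by Proposition \ref{language}(i), and let $m_s$ be the corresponding solution \eqref{solution}. The map $s\mapsto m_s$ is continuous and fibrewise affine. Each ray of nonzero solutions at $\beta$ contains $m_s$ for exactly one $s\in\Delta_\beta$.

It remains to see that normalization preserves the affine structure. We show that $m_s(\zeta_\beta)$ depends only on $\beta$. Apart from $\mu_s$ on $\Omega_0$ and a multiple of its copy on $\Omega_0'$, the measure $m_s$ depends only on $\beta$. On $\Omega_0'$ the function $\zeta_\beta$ is constant. By Proposition \ref{language}(ii), the letters readable at $\mu_s$-almost every state of $\Omega_0$ are
\[
0,\quad\mathsf r,\quad\mathsf s_1^{\Omega_0},\quad(1,y),\dots,(d,y)
\]
for some $y$ and $d$. By the choice of the fillings, the number of prefixes of a given length of their code words depends on $d$ but not on $y$. So $\zeta_\beta$ is there a function of $d$, whose distribution depends only on $\beta$.

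Thus $s\mapsto(\beta,m_s/m_s(\zeta_\beta))$ is a continuous, fibrewise affine bijection from the compact space $\Delta$ onto the bundle of Proposition \ref{coding}(iii). It is therefore an isomorphism.
\end{proof}

\section{Flow equivalence classes}

The K-groups distinguish the subshifts $Z_N$ up to flow equivalence \cite{Ma}. In general, even the three invariants of Theorem \ref{main} together are far from doing so.

\begin{prop}\label{flow}
For fixed $A$, $(\Delta,\pi)$ and $N$, the subshifts constructed above lie in continuum many flow equivalence classes.
\end{prop}

\begin{proof}
Each $\ell_n$ in Section 4 only has to be sufficiently large, so there are continuum many admissible sets $\{\ell_n:n\ge2\}$. The alphabet and the coding $\theta$ do not depend on this choice. A word $w\in\Sigma_0^*$ belongs to $K_\infty$ exactly when the mirror image of $\theta(w)$ occurs in $\Lambda$. The set $K_\infty$ determines $\{\ell_n:n\ge2\}$ as the set of distances between consecutive symbols $\#$ in its tracks. So we obtain continuum many distinct subshifts.

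Flow equivalence of subshifts is generated by conjugacies and symbol expansions \cite{PS}. Each such move is specified by finitely many data, so a class contains only countably many subshifts over $\{1,\dots,N\}$. The assertion follows.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BEK}
{\sc O. Bratteli, G. A. Elliott and A. Kishimoto},
{\it The temperature state space of a $C^*$-dynamical system, II},
Ann.\ of Math.\ {\bf 123} (1986), pp.\ 205--263.

\bibitem{CD}
{\sc P. Cecchi Bernales and S. Donoso},
{\it Strong orbit equivalence and superlinear complexity},
arXiv:2009.13654.

\bibitem{Do}
{\sc T. Downarowicz},
{\it The Choquet simplex of invariant measures for minimal flows},
Israel J. Math.\ {\bf 74} (1991), pp.\ 241--256.

\bibitem{EST}
{\sc G. A. Elliott, Y. Sato and K. Thomsen},
{\it On the bundle of KMS state spaces for flows on a $\mathcal Z$-absorbing $C^*$-algebra},
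arXiv:2112.13336.

\bibitem{EFW}
{\sc M. Enomoto, M. Fujii and Y. Watatani},
{\it KMS states for gauge action on $\mathcal O_A$},
Math.\ Japon.\ {\bf 29} (1984), pp.\ 607--619.

\bibitem{FFN}
{\sc D. Fiebig, U.-R. Fiebig and Z. Nitecki},
{\it Entropy and preimage sets},
Ergodic Theory Dynam.\ Systems {\bf 23} (2003), pp.\ 1785--1806.

\bibitem{Ka}
{\sc T. Katsura},
{\it A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras IV, pure infiniteness},
J. Funct.\ Anal.\ {\bf 254} (2008), pp.\ 1161--1187.

\bibitem{Kir}
{\sc E. Kirchberg},
{\it The classification of purely infinite $C^*$-algebras using Kasparov's theory},
preprint (1994).

\bibitem{KM}
{\sc W. Krieger and K. Matsumoto},
{\it Subshifts and $C^*$-algebras from one-counter codes},
arXiv:0910.4719.

\bibitem{LN}
{\sc M. Laca and S. Neshveyev},
{\it KMS states of quasi-free dynamics on Pimsner algebras},
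J. Funct.\ Anal.\ {\bf 211} (2004), pp.\ 457--482.

\bibitem{LL}
{\sc A. J. Lazar and J. Lindenstrauss},
{\it Banach spaces whose duals are $L_1$ spaces and their representing matrices},
Acta Math.\ {\bf 126} (1971), pp.\ 165--193.

\bibitem{Ma9}
{\sc K. Matsumoto},
{\it $C^*$-algebras associated with presentations of subshifts},
Doc.\ Math.\ {\bf 7} (2002), pp.\ 1--30.

\bibitem{Ma10}
{\sc K. Matsumoto},
{\it Construction and pure infiniteness of $C^*$-algebras associated with lambda-graph systems},
Math.\ Scand.\ {\bf 97} (2005), pp.\ 73--89.

\bibitem{Ma}
{\sc K. Matsumoto},
{\it A class of simple $C^*$-algebras arising from certain nonsofic subshifts},
arXiv:0805.2767.

\bibitem{MWY}
{\sc K. Matsumoto, Y. Watatani and M. Yoshida},
{\it KMS states for gauge actions on $C^*$-algebras associated with subshifts},
Math.\ Z. {\bf 228} (1998), pp.\ 489--509.

\bibitem{PS}
{\sc W. Parry and D. Sullivan},
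{\it A topological invariant for flows on one-dimensional spaces},
Topology {\bf 14} (1975), pp.\ 297--299.

\bibitem{Ph}
{\sc N. C. Phillips},
{\it A classification theorem for nuclear purely infinite simple $C^*$-algebras},
Doc.\ Math.\ {\bf 5} (2000), pp.\ 49--114.

\bibitem{PWY}
{\sc C. Pinzari, Y. Watatani and K. Yonetani},
{\it KMS states, entropy and the variational principle in full $C^*$-dynamical systems},
Comm.\ Math.\ Phys.\ {\bf 213} (2000), pp.\ 331--379.

\bibitem{Sz}
{\sc W. Szyma\'nski},
{\it The range of K-invariants for $C^*$-algebras of infinite graphs},
Indiana Univ.\ Math.\ J. {\bf 51} (2002), pp.\ 239--249.

\bibitem{Th1}
{\sc K. Thomsen},
{\it On the $C^*$-algebra of a locally injective surjection and its KMS states},
arXiv:0912.4130.

\bibitem{Th2}
{\sc K. Thomsen},
{\it KMS weights on graph $C^*$-algebras},
arXiv:1409.3702.

\end{thebibliography}
\end{document}
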